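\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ft}{\mathbb{F}_2}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\indep}{\mathrel{\perp\mkern-10mu\perp}}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\BN}{BN}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
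\DeclareMathOperator{\Span}{span}

\title{Learning sparse Bayesian networks\\ without faithfulness is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether a distribution that is exactly a sparse Bayesian network can be learned in polynomial time when faithfulness is not assumed. Polynomially many samples are known to suffice, and earlier hardness results concern either misspecified models or the exact minimum number of parameters. We show that the answer is negative, even with very generous allowances for sparsity and accuracy. Unless $\mathrm{NP}=\mathrm{RP}$, no polynomial-time algorithm can take a network on $d$ binary variables with at most two parents per node and return a network with at most $d^{1/3-\eps}$ parents per node that is within total variation distance $0.99$. In particular, it cannot return \emph{any} tabulated Bayesian network of that accuracy. The threshold of two parents is sharp. The obstruction persists for regular Gaussians with polynomial condition number, whose independence structures are compositional graphoids: given the exact covariance matrix, it is NP-hard to tell whether $7$ parents per node suffice or more than $d^{1/3-\eps}$ are needed. Thus the neighbourhood lattices of a distribution, which determine all of its sparse networks and are cheap to compute, cannot be converted efficiently into even one of them.
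\end{abstract}

\section{Introduction}
\label{sec:intro}

Suppose that data are generated by a Bayesian network on $d$ variables, each with at most $k$ parents. The basic algorithmic question of structure learning is whether a sparse network can then be recovered in time polynomial in $d$. For $k=1$ it can \citep{chow1968}. It also can for every fixed $k$ if the distribution is faithful to the network and conditional independence (CI) can be tested \citep{spirtes2000}.

Faithfulness is a restrictive assumption \citep{uhler2013}, and much effort has gone into removing it. On the statistical side this effort has succeeded \citep{vandegeer2013,raskutti2018,aragam2019,brustle2020}, but the resulting estimators search over exponentially many graphs or orderings. \citet{amini2022} showed that the local part of the problem is tractable in any compositional graphoid: all small Markov boundaries can be collected in polynomial time into \emph{neighbourhood lattices}. They proposed using these lattices to learn graphical models without faithfulness.

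This paper shows that, for directed acyclic graphs (DAGs), the step from local information to a sparse graph is intractable. This holds even when the model is correct, the distribution is known exactly, and the learner may use polynomially many parents where a constant number would do.

\subsection{Orderings: An Intuitive View via Regression}
\label{sec:intuition}

List the variables in some order and regress each one on its predecessors. The active sets of these regressions are the parent sets of a Bayesian network, so learning a sparse network amounts to finding an order in which every regression is sparse.

Two effects make this difficult. First, imagine two blocks of variables joined by a deep, sparse, reversible circuit. We may start at either block and work through the circuit to the other. We may not list both blocks first, because with the circuit omitted the regression of one on the other is dense. This forces a \emph{choice}. Second, a wire of the circuit can be stored in three versions, each combined with a different ``key'' variable. Any one version lets us cross the circuit, but using it commits us to its key. This expresses a \emph{disjunction}. We take the keys to be the end blocks themselves. A sparse order must then choose one end of each circuit in a way that satisfies all the disjunctions. The work lies in showing that no interleaving of partial blocks escapes this conclusion.

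\subsection{A Key Implication: Sparsity Does Not Make Learning Tractable}

\begin{theorem}[Informal]
Assume $\mathrm{NP}\ne\mathrm{RP}$ and fix $\eps>0$. No polynomial-time algorithm can do either of the following.
\begin{enumerate}[(a)]
\item Given a binary distribution that factorizes over an unknown DAG of in-degree $2$, find a DAG of in-degree $d^{1/3-\eps}$ that supports a distribution within total variation distance $0.99$ of it.
\item Given a regular Gaussian that factorizes over an unknown DAG of in-degree $7$, find a DAG of in-degree $d^{1/3-\eps}$ over which it factorizes.
\end{enumerate}
The algorithm may use samples, a CI oracle and an explicit description of the distribution.
\end{theorem}

Precise statements appear in Section~\ref{sec:main}. An algorithm that writes out conditional probability tables in polynomial time can afford only $O(\log d)$ parents per node. Part~(a) therefore excludes every efficient learner whose output is a Bayesian network in the usual form.

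\subsection{Contributions}

\begin{enumerate}
\item \emph{Hardness of learning binary networks} (Section~\ref{sec:binary}). We prove a gap of $2$ versus $d^{1/3-\eps}$ parents, with total variation distance $0$ versus almost $1$ (Theorem~\ref{thm:binary}). In terms of parameters, the gap is $4d$ versus $2^{d^{1/3-\eps}}$.
\item \emph{Hardness within compositional graphoids} (Section~\ref{sec:gauss}). A second, deterministic reduction produces regular Gaussians (Theorem~\ref{thm:gauss}). Hence positivity, intersection and composition together cannot replace faithfulness.
\item \emph{From dependence to total variation} (Section~\ref{sec:dense}). A product lemma turns a weak violation of sparsity into a distance close to $1$ from all networks on a given DAG, whatever their conditional densities.
\item \emph{The role of cancellations} (Section~\ref{sec:graph}). We observe that the optimal in-degree can be attained efficiently for faithful models with hidden variables. Hidden variables alone therefore do not produce the gap.
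\end{enumerate}

\subsection{Related Work}

Maximizing a score over sparse networks is NP-hard for arbitrary data \citep{chickering1996,dasgupta1999}. Such results do not settle the case in which the model is correct. For bounded treewidth, for instance, maximum likelihood is NP-hard \citep{srebro2003}, while learning a correctly specified model is polynomial \citep{narasimhan2004}.

The closest work is that of \citet{chickering2004}. They show that minimizing the number of parameters of a network representing a given distribution is NP-hard, even with a CI oracle and at most three parents per node. \citet{bhattacharyya2025} extend this to a search problem in which a network meeting the parameter bound is promised to exist. Both results concern the exact bound and exact representation. They leave open whether one can efficiently find a somewhat larger network, or one that is merely close in total variation. Theorem~\ref{thm:binary} rules out both relaxations at once.

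Known efficient methods need more structure or return something else. Bounds on the number of tests or score evaluations rely on faithfulness \citep{chickering2015,franquesa2026}, and other algorithms rely on conditions on the noise variances \citep{ghoshal2018}. \citet{abbeel2006} learn positive distributions of bounded degree, but return a factor graph. Under composition alone, greedy equivalence search reaches an inclusion-optimal DAG \citep{chickering2002}, with no guarantee on its size.

The binary construction borrows additive secret sharing from cryptography \citep[cf.][]{shamir1979}. Secret sharing was used by \citet{hirahara2022} to prove NP-hardness of a different learning problem. The view of a sparse ordering as a collapse of local constraints was suggested by the hardness of shellability \citep{goaoc2019}. No result of these papers is needed below.

\subsection{Notation}

We write $V$ for the set of nodes, $d=|V|$, $X_U=(X_j)_{j\in U}$ and $[n]=\{1,\dots,n\}$. Given an ordering of $V$, the set of nodes that precede $j$ is $S_j$, and a \emph{prefix} is an initial segment. The in-degree of a DAG is the size of its largest parent set. Matrix norms are operator norms, and norms of random variables are $L^2$ norms.

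\section{Background}
\label{sec:bg}

\subsection{Width and neighbourhood lattices}

All distributions below have a density with respect to counting measure on $\{0,1\}^V$ or Lebesgue measure on $\R^V$. For a DAG $G$, let $\BN(G)$ be the set of distributions with density $\prod_j q_j(x_j\mid x_{\pa(j)})$, where the $q_j$ are arbitrary conditional densities. Put
\[
\TV(\nu,G)=\inf\{\TV(\nu,\omega):\omega\in\BN(G)\}.
\]

\begin{definition}
An ordering has \emph{width} at most $k$ for $\nu$ if every $j$ has a set $U\subseteq S_j$ with $|U|\le k$ and $X_j\indep X_{S_j\setminus U}\mid X_U$. The least width of any ordering is denoted by $\wid(\nu)$.
\end{definition}

By the chain rule, $\wid(\nu)$ is the least in-degree of a DAG $G$ with $\nu\in\BN(G)$. Every topological order of a DAG over which $\nu$ factorizes has width at most the in-degree of that DAG.

Suppose that the CI structure of $\nu$ satisfies the intersection and composition axioms, as that of every regular Gaussian does. Then each set $S\not\ni j$ contains a smallest $U$ with $X_j\indep X_{S\setminus U}\mid X_U$, called the Markov boundary of $j$ in $S$. The sets with a given boundary $m$ form the interval
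\[
\bigl[\,m,\ m\cup\{i\notin m\cup\{j\}: X_j\indep X_i\mid X_m\}\,\bigr],
\]
which is a neighbourhood lattice \citep[Section~3]{amini2022}. Let $\mathfrak D_j(k)$ be the collection of these intervals with $|m|\le k$. An ordering has width at most $k$ exactly when each $S_j$ lies in a member of $\mathfrak D_j(k)$. For fixed $k$, therefore, $O(d^{k+2})$ CI queries with at most $k$ conditioning variables determine all orderings of width at most $k$. What remains is purely a search problem.

\subsection{Examples}

\begin{example}[Undirected graphs]
If $\nu$ is faithful to an undirected graph, the boundary of $j$ in $S_j$ consists of the nodes of $S_j$ reachable from $j$ by a path whose interior avoids $S_j$. Hence $\wid(\nu)$ is the treewidth, and the search problem is polynomial for fixed $k$ \citep{arnborg1987}.
\end{example}

\begin{example}[A reversible circuit]
\label{ex:circuit}
Let $Z_0,\xi_1,\dots,\xi_T$ be independent standard Gaussian vectors in $\R^N$, let $0<\rho<1$, and set $Z_t=\rho O_tZ_{t-1}+\sqrt{1-\rho^2}\,\xi_t$. Here each $O_t$ rotates disjoint pairs of coordinates. Listing the layers forwards gives width at most $2$, and so does listing them backwards. If $O_T\cdots O_1$ has no zero entry, then listing $Z_0$ and $Z_T$ first gives width at least $N$.
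\end{example}

\section{Hardness of finding sparse networks}
\label{sec:main}

\subsection{Main results}

Fix $\eps\in(0,1/3)$ throughout.

\begin{theorem}
\label{thm:binary}
There is a randomized polynomial-time algorithm that maps a 3-CNF formula $\varphi$ to a basis of a subspace of $\Ft^d$ whose uniform distribution $\nu$ has the following properties.
\begin{enumerate}[(a)]
\item If $\varphi$ is satisfiable, then $\wid(\nu)\le2$.
\item With probability at least $0.99$ over the construction, a fixed polynomial-time decoder obtains a satisfying assignment of $\varphi$ from every DAG $G$ of in-degree at most $d^{1/3-\eps}$ with
\[
\TV(\nu,G)<1-\exp(-d^{\eps/4}).
\]
On this event, no such DAG exists if $\varphi$ is unsatisfiable.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{thm:gauss}
There is a deterministic polynomial-time algorithm that maps a 3-CNF formula $\varphi$ to a rational positive definite $d_0\times d_0$ matrix $\Sigma$, with condition number $d_0^{O(1)}$, such that $\nu_0=\mathcal N(0,\Sigma)$ has the following properties.
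\begin{enumerate}[(a)]
\item If $\varphi$ is satisfiable, then $\wid(\nu_0)\le7$.
\item A polynomial-time decoder obtains a satisfying assignment from every ordering of width at most $d_0^{1/3-\eps}$. Thus $\wid(\nu_0)>d_0^{1/3-\eps}$ if $\varphi$ is unsatisfiable.
\item Let $\nu$ be the product of $d_0^{10}$ copies of $\nu_0$, so that $d=d_0^{11}$. A polynomial-time decoder obtains a satisfying assignment from every DAG $G$ of in-degree at most $d^{1/40}$ with $\TV(\nu,G)<1-\exp(-d^{1/40})$.
\end{enumerate}
\end{theorem}

The approximating network in part~(c) need not be Gaussian. Both decoders use only a topological order, so the difficulty already lies in finding the ordering.

\begin{corollary}
\label{cor:learn}
Unless $\mathrm{NP}=\mathrm{RP}$, no randomized polynomial-time algorithm performs either of the following tasks with probability at least $2/3$.
\begin{enumerate}[(a)]
\item Given samples and a CI oracle for a binary $\nu$ with $\wid(\nu)\le2$, return a DAG $G$ of in-degree at most $d^{1/3-\eps}$ with $\TV(\nu,G)\le0.99$.
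\item Given the covariance matrix of a centred regular Gaussian $\nu$ with $\wid(\nu)\le7$, together with all $\mathfrak D_j(t)$ for any fixed $t$, return a DAG $G$ such that either $\nu\in\BN(G)$ and $G$ has in-degree at most $d^{1/3-\eps}$, or $\TV(\nu,G)\le0.99$ and $G$ has in-degree at most $d^{1/40}$. Here the algorithm commits in advance to one of the two guarantees.
\end{enumerate}
\end{corollary}

The proofs can be found in Appendix~\ref{app:main}.

\begin{remark}
For learners that use only samples, part~(a) remains true for strictly positive distributions. Flip the output of each node of the hidden network with probability $2^{-d}$. The result is positive, has width at most $2$, and is within total variation distance $d2^{-d}$ of $\nu$, so polynomially many samples from $\nu$ can stand in for samples from it.
\end{remark}

\subsection{Dense nodes}
\label{sec:dense}

Both reductions rest on a quantitative way of saying that an ordering is not sparse.

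\begin{definition}
Let $\nu_0$ have density $p$, and fix an ordering. A node $j$ is \emph{$(k,\delta)$-dense} if
\[
\ex\sqrt{\frac{p(X_j\mid X_U)}{p(X_j\mid X_{S_j})}}\le e^{-\delta}
\qquad\text{for all } U\subseteq S_j \text{ with } |U|\le k .
\]
\end{definition}

The expectation equals $1$ when $X_j\indep X_{S_j\setminus U}\mid X_U$. So for $\delta>0$, an ordering with a $(k,\delta)$-dense node has width greater than $k$.

\begin{lemma}
\label{lem:product}
Let $G$ be a DAG of in-degree at most $k/2$ on $r$ copies of the nodes of $\nu_0$. Suppose that a topological order of $G$ induces, on every copy, an ordering with a $(k,\delta)$-dense node. Then $\TV(\nu_0^{\otimes r},G)\ge1-e^{-r\delta/4}$.
\end{lemma}

The copies may be interleaved in the order, and edges of $G$ may join different copies.

\subsection{Conventions for the reductions}

The formula $\varphi$ has variables $z_1,\dots,z_n$ and $c$ clauses. Each clause is an ordered triple of literals, with repetition allowed. We assume that $(z_i,\bar z_i,\bar z_i)$ is a clause for every $i$, which does not change the satisfying assignments. Let $N$ be the least multiple of $6$ with $N^\eps\ge200(n+c)^3$ that exceeds a sufficiently large constant depending on $\eps$.

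Each reduction builds a distribution $\nu_0$ on $d_0\le N^{3+\eps}$ nodes. It also gives a polynomial-time rule that declares certain literals \emph{active} at each prefix of an ordering. The ordering \emph{exposes an assignment} if, at some prefix, the active literals meet every clause and contain no complementary pair. In that case they form a satisfying assignment, which is found by scanning the prefixes.

\section{Binary networks}
\label{sec:binary}

All vector spaces in this section are over $\Ft$. For each literal $\ell$, let $W_\ell$ be a copy of $\Ft^N$ with its standard basis, and let $F=\bigoplus_\ell W_\ell$. For $u\in W_\ell$, let $u^{(j)}$ be obtained by setting all coordinates after the $j$th to zero. Then $u^{(j)}+u^{(j-1)}$ is zero or a basis vector.

For each $i$, choose independently a uniformly random isomorphism $W_{z_i}\to W_{\bar z_i}$. Let $\Phi$ be the involution of $F$ that acts by these maps and their inverses, and let
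\[
R=\{u+\Phi u:u\in F\},\qquad \dim (F/R)=nN .
\]
Modulo $R$, the spaces of two opposite literals carry the same information in unrelated bases. We connect the bases as follows. Put $h=2nN$ and $T=3hc$, and label the elements of $[T]$ by clauses, using each clause $3h$ times.

\medskip\noindent\emph{Legs.} For each basis vector $e\in W_{\bar\ell}$, choose $u_{e,1},\dots,u_{e,T}\in W_\ell$ uniformly subject to
\[
u_{e,1}+\dots+u_{e,T}=\Phi e ,
\]
independently for different $e$ given $\Phi$. We call these vectors \emph{shares} and call $(e,t)$ a \emph{leg}. Write $q_{e,t}=u_{e,1}+\dots+u_{e,t}$, with $q_{e,0}=0$.

\medskip\noindent\emph{Tracks.} Each leg $(e,t)$ has three \emph{tracks}, one for each position of the clause labelling $t$. A track $\tau$ whose position holds the literal $\lambda$ is a \emph{$\lambda$-track}. It receives a \emph{mask} $\mu_\tau$, uniform in $W_\lambda$ and independent of all other choices.

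\medskip\noindent\emph{Nodes.} Each node $v$ carries a vector $f(v)\in F$:
\begin{center}
\begin{tabular}{lll}
\hline
Type & Indexed by & $f(v)$\\
\hline
basis node & basis vector $e$ & $e$\\
checkpoint & leg $(e,t)$ & $q_{e,t}$\\
mask node & track $\tau$ and $1\le j\le N$ & $\mu_\tau^{(j)}$\\
track node & track $\tau$ of $(e,t)$ and $0\le j\le N$ & $\mu_\tau+q_{e,t-1}+u_{e,t}^{(j)}$\\[2pt]
\hline
\end{tabular}
\end{center}
There are $d_0\le 2nN\cdot T(6N+5)\le132\,n^2cN^3$ nodes. With all these choices fixed, let $\xi$ be a uniformly random linear functional on $F$ that vanishes on $R$, and let $\nu_0$ be the law of $X_v=\xi(f(v))$. If $f(v)\in\Span f(U)+R$, then $X_U$ determines $X_v$. Otherwise $X_v$ is a fair bit independent of $X_U$.

A prefix \emph{touches} a track if it contains one of its track nodes; mask nodes do not count. A literal $\lambda$ is \emph{active} if at least $h$ different $\lambda$-tracks are touched.

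\begin{proposition}
\label{prop:binary}
Let $k=\lfloor N/(16\log_2N)\rfloor-1$.
\begin{enumerate}[(a)]
\item If $\varphi$ is satisfiable, then $\wid(\nu_0)\le2$.
\item With probability at least $0.99$, every ordering exposes an assignment or has a $(k,1/3)$-dense node.
\end{enumerate}
\end{proposition}

The idea behind (b) is a dimension count. While some clause has no active literal, every $e$ has an untouched leg. The missing shares hide $\Phi$ from all short linear relations, so the prefix behaves as if the $2n$ spaces $W_\ell$ were independent. Each active literal uses up nearly $N$ dimensions, and only $nN$ are available.

\section{Gaussian networks}
\label{sec:gauss}

The binary construction uses exact linear relations, which a regular Gaussian cannot have. Adding noise at each node does not help, because the resulting law would depend on the unknown satisfying assignment. We start instead from Example~\ref{ex:circuit}, whose law is the same in both directions. Set
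\begin{gather*}
T=3cN(N-1)+1,\qquad d_0=2nNT,\qquad \rho=1-\frac1{2T},\\
\theta=2\arctan\frac1{2d_0^4},\qquad \eta=d_0^{-10}.
\end{gather*}
Then $\rho^T\ge1/2$ and $d_0^{-4}/2\le\theta\le d_0^{-4}$, and $\cos\theta$ and $\sin\theta$ are rational.

\medskip\noindent\emph{Stages and blocks.} Divide the times $1,\dots,T-1$ into \emph{stages} of three consecutive times. Divide the stages into $cN$ \emph{blocks} of $N-1$ consecutive stages, indexed by the pairs $(C,s)$ with $C$ a clause and $s\in[N]$. Partition the edges of the complete graph on $[N]$ into $N-1$ perfect matchings, and within each block assign a different matching to each stage. If $t$ is the first time of a stage, let $\Gamma_t$ be the $N\times N$ matrix with $\Gamma_t(b,a)=1=-\Gamma_t(a,b)$ for each pair $a<b$ of its matching, and zeros elsewhere. For all other $t\le T$, let $\Gamma_t=0$. Put
\[
O_t=\exp(\theta\Gamma_t),\qquad Q_t=O_t\cdots O_1,\qquad Q_0=I .
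\]
Thus $O_t$ is the identity or rotates each matched pair by $\theta$, and every block rotates every pair once.

\medskip\noindent\emph{Sites.} For $i\in[n]$ and $a\in[N]$, let $(Y^i_t(a))_{0\le t\le T}$ be independent centred Gaussian sequences with covariance $\rho^{|t-s|}$. Each is a reversible Markov chain. Define $Z^i_t=Q_tY^i_t\in\R^N$, so that
\begin{equation}
\label{eq:cov}
\cov(Z^i_t,Z^i_s)=\rho^{|t-s|}Q_tQ_s^\top .
\end{equation}
A \emph{site} is a triple $w=(i,a,t)$, with variable $Z_w=Z^i_t(a)$. It belongs to \emph{circuit} $i$, \emph{line} $(i,a)$ and \emph{layer} $(i,t)$. The matrix $(\rho^{|t-s|})$ has spectrum in $[\frac{1-\rho}{1+\rho},\frac{1+\rho}{1-\rho}]$, so
\begin{equation}
\label{eq:spec}
(4T)^{-1}I\preceq\cov(Z)\preceq4T\,I .
\end{equation}

\medskip\noindent\emph{Keys.} The sites at the two ends are the \emph{keys} of the literals:
\[
\kappa(z_i,s)=(i,s,0),\qquad \kappa(\bar z_i,s)=(i,s,T),\qquad s\in[N].
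\]
All other sites are \emph{interior}. Suppose the time of an interior site $w$ is the $p$th time of a stage in block $(C,s)$, where $C=(\lambda_1,\lambda_2,\lambda_3)$. Then we assign it the key $\kappa(w)=\kappa(\lambda_p,s)$.

\medskip\noindent\emph{Nodes.} The distribution $\nu_0$ is the joint law of the key variables $Z_\kappa$ and, for each interior site $w$, the two \emph{partners}
\begin{equation}
\label{eq:lock}
A_w=Z_{\kappa(w)}+\eta\,\zeta_w,\qquad B_w=A_w+\eta^2Z_w ,
\end{equation}
where the $\zeta_w$ are standard Gaussians, independent of each other and of $Z$. There are exactly $d_0\le 6ncN^3$ nodes. The linear map from $(Z,\zeta)$ to the nodes is invertible, and its entries and those of its inverse are at most $\eta^{-2}$ in absolute value. By \eqref{eq:spec}, $\nu_0$ is regular with condition number $d_0^{O(1)}$. By \eqref{eq:cov}, its covariance matrix is rational and computable in polynomial time.

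Either partner alone essentially discloses the key, while both are needed to see $Z_w$. Accordingly, the \emph{group} of a key $\kappa$ consists of the node $Z_\kappa$ and all $A_w,B_w$ with $\kappa(w)=\kappa$. A set $U$ of nodes \emph{reveals} a key if it meets its group, and reveals an interior site $w$ if it contains both $A_w$ and $B_w$. Let $K(U)$ be the set of revealed sites. Adding one node reveals at most one new site, so $|K(U)|\le|U|$. A literal is \emph{active} at a prefix if at least $N/3$ of its keys are revealed.

\begin{proposition}
\label{prop:gauss}
Let $k=N/3-3$.
\begin{enumerate}[(a)]
\item If $\varphi$ is satisfiable, then $\wid(\nu_0)\le7$.
\item Every ordering exposes an assignment or has a $(k,\,d_0^{-9}/8)$-dense node.
\end{enumerate}
\end{proposition}

\section{Graphical interpretation}
\label{sec:graph}

The reduction of \citet{chickering2004} uses margins of DAG models with hidden variables. The CI structure of a faithful margin is described by a maximal ancestral graph (MAG) with directed and bidirected edges \citep{richardson2002}. A \emph{district} of such a graph is a connected component of its bidirected part. Standard facts about MAGs show that these distributions cannot exhibit our gap.

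\begin{proposition}
\label{prop:mag}
Let $\nu$ be faithful to a MAG $G$ with directed and bidirected edges. Then
\[
\wid(\nu)=\max\{|D\cup\pa(D)|-1: D\text{ a district of }G\},
\]
and every topological order of $G$ attains this width. If $\wid(\nu)\le k$, an optimal ordering can be found from a CI oracle in time $d^{k+O(1)}$.
\end{proposition}

The proof is in Appendix~\ref{app:mag}. Our Gaussian distributions satisfy all the compositional graphoid axioms, just as these graphical models do. What sets them apart are exact cancellations, namely the orthogonality of the rotations and the removal of the key in $B_w-A_w$.

\section{Discussion}

We have shown that knowing a distribution to be a sparse Bayesian network does not allow one to find a sparse network efficiently, even approximately. Unless $\mathrm{NP}=\mathrm{RP}$, any polynomial-time guarantee must therefore use an assumption beyond bounded in-degree and the compositional graphoid axioms.

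The results have limits. They concern learners that return a DAG on the observed variables. Our hard distributions are easy to learn in other forms, as subspaces or covariance matrices, and we do not settle whether all sparse networks can be learned with arbitrary hypotheses. We also do not know whether the exponent $1/3$ can be raised to $1$. In the Gaussian case, three questions remain: in-degrees from $2$ to $6$, condition numbers bounded by a constant, and approximation of the total number of edges rather than the in-degree.

\appendix

\section{Proofs of main results}
\label{app:main}

\subsection{Proof of Lemma~\ref{lem:product}}

Pick a dense node in each copy. These $r$ nodes have at most $rk/2$ parents in total, so at least $r/2$ copies contain at most $k$ of those parents. Let $y_1,\dots,y_m$, with $m\ge r/2$, be the chosen nodes of these copies, in topological order. Let $D_a$ consist of $y_1,\dots,y_{a-1}$ and the parents of $y_1,\dots,y_a$. All of $D_a$ precedes $y_a$, and the part $U_a$ of $D_a$ in the copy of $y_a$ has at most $k$ elements.

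Let $p$ be the density of $\nu_0^{\otimes r}$, and let $p_v$ be its conditional density at $v$ given all predecessors. This involves only the copy containing $v$. Let $\bar p_a=p(x_{y_a}\mid x_{U_a})$. Since the copies are independent, $\bar p_a$ is also the conditional density of $X_{y_a}$ given $X_{D_a}$. For $\omega\in\BN(G)$ with density $q=\prod_vq_v$, we have $p$-almost surely $q/p=L_1L_2L_3$, where
\[
L_1=\prod_{v\notin\{y_1,\dots,y_m\}}\frac{q_v}{p_v},\qquad
L_2=\prod_{a=1}^m\frac{q_{y_a}}{\bar p_a},\qquad
L_3=\prod_{a=1}^m\frac{\bar p_a}{p_{y_a}} .
\]
All expectations below are under $p$. Conditioning successively on predecessors gives $\ex L_1\le1$. In $L_2$, the first $a-1$ factors are functions of $X_{D_a}$, and the $a$th factor has conditional expectation at most $1$ given $X_{D_a}$. Hence $\ex L_2\le1$. The factors of $L_3$ belong to different copies and are independent, so $\ex L_3^{1/2}\le e^{-m\delta}$. By H\"older's inequality,
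\begin{align*}
1-\TV(\nu_0^{\otimes r},\omega)&=\ex\min(1,q/p)\le\ex\,(L_1L_2L_3)^{1/4}\\
&\le(\ex L_1)^{1/4}(\ex L_2)^{1/4}\bigl(\ex L_3^{1/2}\bigr)^{1/2}\le e^{-r\delta/4}. \tag*{$\square$}
\end{align*}

\subsection{Proof of Proposition~\ref{prop:binary}}

\begin{proof}[Proof of part (a)]
The construction provides the following rules, each of which writes a node as a sum of at most two others modulo $R$.
\begin{itemize}
\item A mask node is the previous mask node (zero for $j=1$) plus at most one basis node. The last mask node is $\mu_\tau$.
\item The first node of a track of $(e,t)$ is $\mu_\tau+q_{e,t-1}$. Each later track node is the previous one plus at most one basis node from the space containing $\Phi e$.
\item The checkpoint $q_{e,t}$ is the last node of any one of its three tracks plus the mask of that track.
\item The basis node $e$ equals the checkpoint $q_{e,T}=\Phi e$.
\end{itemize}
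Fix a satisfying assignment. First list the basis nodes of the true literals. These are independent bits, since their span is a complement of $R$. Next list the mask nodes of all $\lambda$-tracks with $\lambda$ true.

Now take a basis vector $e$ of a false literal, so that $\Phi e$ lies in the space of a true literal. For $t=1,\dots,T$, list the nodes of one track of $(e,t)$ whose literal is true, followed by the checkpoint. Such a track exists because the clause labelling $t$ is satisfied. Then list $e$.

After doing this for every such $e$, all basis nodes have been listed. The same rules now generate the remaining mask nodes, and then the remaining track nodes and checkpoints in increasing order of $t$. This ordering has width at most $2$.
\end{proof}

Part~(b) needs two lemmas. A \emph{cut} $\sigma$ selects a leg $(e,\sigma(e))$ for every basis vector $e$. A set of nodes \emph{avoids} $\sigma$ if it contains no track node of a selected leg. Define
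\[
f_\sigma(v)=f(v)+e+\Phi e
\]
if $v$ is the checkpoint of a leg $(e,t)$ with $t\ge\sigma(e)$, or a track node of a leg $(e,t)$ with $t>\sigma(e)$. For all other nodes let $f_\sigma(v)=f(v)$. Thus $f_\sigma\equiv f$ modulo $R$.

\begin{lemma}
\label{lem:cut}
With probability $1-o(1)$ as $N\to\infty$, the following holds. For every cut $\sigma$ and every set $U$ of at most $k+1$ nodes avoiding $\sigma$,
\[
\sum_{v\in U}f_\sigma(v)\in R\quad\Longrightarrow\quad\sum_{v\in U}f_\sigma(v)=0 .
\]
\end{lemma}

\begin{proof}
Fix $\sigma$ and $U$. The shares $u_{e,t}$ with $t\ne\sigma(e)$ are independent and uniform given $\Phi$. Together with the masks, they are therefore independent of $\Phi$. They determine $f_\sigma(v)$ for each $v\in U$. This is clear for basis nodes, mask nodes and nodes before the cut. For nodes after the cut it follows from
\[
q_{e,t}+e+\Phi e=e+\sum_{s>t}u_{e,s}.
\]
So $g=\sum_{v\in U}f_\sigma(v)$ is independent of $\Phi$.

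A fixed nonzero $g$ has a nonzero component $(u,u')\in W_{z_i}\oplus W_{\bar z_i}$ for some $i$. Membership in $R$ requires $u'=\Phi u$, which has probability at most $1/(2^N-1)$.

The sum $g$, and whether $U$ avoids $\sigma$, depend on $\sigma$ only through at most $k+1$ values $\sigma(e)$, one per node of $U$. The number of cases in a union bound is thus at most
\[
(1+d_0T)^{k+1}\le d_0^{2(k+1)}\le N^{8(k+1)}\le2^{N/2}. \qedhere
\]
\end{proof}

A \emph{representative} of a track of the leg $(e,t)$ is a vector $f(v)$ or $f(v)+e+\Phi e$, where $v$ is one of its track nodes.

\begin{lemma}
\label{lem:rank}
With probability $1-o(1)$ as $N\to\infty$, the following holds. For every literal $\lambda$, if a subspace $H\subseteq F$ with $\dim H\le nN$ contains representatives of $h$ different $\lambda$-tracks, then
\[
\dim(H\cap W_\lambda)>N-\frac N{n+1}.
\]
\end{lemma}

\begin{proof}
Condition on $\Phi$ and the shares. There are at most $(2d_0)^h$ ways to specify representatives $g_1,\dots,g_h$ of $h$ different tracks of a common literal $\lambda$. Fix one. Each $g_a$ is the mask of its track plus a constant, so the $g_a$ are independent and uniform on cosets of $W_\lambda$.

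Let $H_a=\Span(g_1,\dots,g_a)$. Call $a$ \emph{exceptional} if $g_a\in H_{a-1}$ and $\dim(H_{a-1}\cap W_\lambda)\le N-N/(n+1)$. A coset of $W_\lambda$ meets $H_{a-1}$ in at most $|H_{a-1}\cap W_\lambda|$ points. So, given $g_1,\dots,g_{a-1}$, the index $a$ is exceptional with probability at most $2^{-N/(n+1)}$.

Suppose a subspace $H$ containing all the $g_a$ violates the lemma. Then $\dim H_h\le nN=h/2$, so at least $h/2$ indices satisfy $g_a\in H_{a-1}$. Since $H_{a-1}\subseteq H$, all of these are exceptional. Summing over the representatives and the sets of $h/2$ indices bounds the failure probability by
\[
(2d_0)^h\,2^h\,2^{-hN/(2n+2)}=\bigl(4d_0\,2^{-N/(2n+2)}\bigr)^h .
\]
This tends to zero, because $d_0\le N^4$ and $2n+2\le N^{1/3}$.
\end{proof}

\begin{proof}[Proof of part (b)]
Work on the event that both lemmas hold, and suppose an ordering neither exposes an assignment nor has a $(k,1/3)$-dense node.

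Call $v$ \emph{dependent} if $f(v)\in\Span f(S_v)+R$. Every dependent node is a sum of at most $k$ predecessors modulo $R$. Otherwise $p(X_v\mid X_{S_v})=1$ and $p(X_v\mid X_U)=1/2$ for all $U\subseteq S_v$ with $|U|\le k$, and $v$ would be dense since $2^{-1/2}<e^{-1/3}$.

No literal is active at the empty prefix, all $2n$ are active at the full one, and each node activates at most one. Let $S$ be the first prefix with $n+1$ active literals. The $n$ literals active one step earlier cannot meet every clause. If they did, the clauses $(z_i,\bar z_i,\bar z_i)$ would force them to include exactly one literal per variable, and an assignment would be exposed. Let $C$ be a clause that they miss. Then $S$ touches at most $3(h-1)+1<3h$ tracks of literals in $C$. Each $e$ has $3h$ legs labelled by $C$, so one of them has no touched track. Hence $S$ avoids some cut $\sigma$.

Let $H=\Span f_\sigma(S)$. By Lemma~\ref{lem:cut}, every dependent $v\in S$ satisfies $f_\sigma(v)\in\Span f_\sigma(S_v)$. So $H$ is spanned by the vectors $f_\sigma(v)$ of the nodes in $S$ that are not dependent, and there are at most $\dim(F/R)=nN$ of those. Lemma~\ref{lem:rank} therefore applies to $H$ and to each of the $n+1$ active literals. As the sum of the $W_\lambda$ is direct,
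\[
nN\ge\dim H\ge\sum_{\lambda\text{ active}}\dim(H\cap W_\lambda)>(n+1)N-N=nN,
\]
a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:gauss}}

\begin{proof}[Proof of part (a)]
Fix a satisfying assignment. We first order the sites so that every interior site follows its key, and the conditional law of each site given its predecessors involves at most three of them.

Begin with the keys of the true literals. They make up one end layer of each circuit and are independent. In each stage of each circuit, select one layer whose assigned key belongs to a true literal. This is possible because every clause is satisfied. In each circuit, list the selected layers starting from the true end, and then list the opposite end layer. Suppose layer $t$ follows layer $s$ in this list. By the Markov property and reversibility of $Y$, its conditional law is
\[
\mathcal N\bigl(\rho^{|t-s|}Q_tQ_s^\top Z^i_s,\ (1-\rho^{2|t-s|})I\bigr).
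\]
At most one nontrivial rotation separates $s$ and $t$, so $Q_tQ_s^\top$ has at most two nonzero entries per row. The sites of the layer are conditionally independent, so each involves at most two predecessors.

All keys have now been listed. List the remaining layers one at a time. If $s<t<s'$ are the nearest listed layers on either side of $t$, the conditional law of layer $t$ has the form
\[
\mathcal N\bigl(\alpha\,Q_tQ_s^\top Z^i_s+\beta\,Q_tQ_{s'}^\top Z^i_{s'},\ \gamma I\bigr)
\]
with scalars $\alpha,\beta,\gamma$. Every stage already has a listed layer. So one of $s,s'$ lies in the stage of $t$, and its matrix is the identity. The other lies in the same stage, an adjacent stage or an adjacent end, and its matrix has at most two nonzero entries per row. Each site therefore involves at most three predecessors.

Finally, replace each interior site $w$ by $A_w$ followed by $B_w$. Before this step, the listed nodes are an invertible linear function of the listed sites and their noises $\zeta$. So $A_w$ needs only the parent $Z_{\kappa(w)}$. Each listed site is a function of at most two listed nodes, because $Z_w=\eta^{-2}(B_w-A_w)$. Hence $B_w$ needs $A_w$ and at most six other parents, and a key needs at most four.
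\end{proof}

Part~(b) again needs two lemmas. The first says that conditioning on nodes is almost the same as conditioning on the sites they reveal.

\begin{lemma}
\label{lem:lock}
For every set $U$ of nodes and every site $v$,
\[
\bigl|\var(Z_v\mid X_U)-\var(Z_v\mid Z_{K(U)})\bigr|\le6\eta d_0 .
\]
\end{lemma}

\begin{proof}
Consider the group of a key $\kappa$ that meets $U$. Choose a variable $X_*$ of $U$ in this group, taking $Z_\kappa$ itself when it is available. Put $\zeta_*=0$ if $X_*=Z_\kappa$, and $\zeta_*=\zeta_w$ if $X_*\in\{A_w,B_w\}$. The variables of $U$ in the group have the same span as the following list:
\begin{enumerate}[(i)]
\item $X_*$;
\item one variable $\eta^{-1}(X'-X_*)$ for each pair $\{A_w,B_w\}$ in the group that meets $U$ and does not contain $X_*$, where $X'$ is a member of that pair in $U$;
\item $\eta^{-2}(B_w-A_w)$ for each pair in the group that is contained in $U$.
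\end{enumerate}
By \eqref{eq:lock}, these are within $2\eta$ of $Z_\kappa$, $\zeta_w-\zeta_*$ and $Z_w$, respectively.

Collect all groups. Let $L'$ and $L$ be the linear maps from Euclidean space to $L^2$ whose columns are the listed variables and their approximations, respectively. Then $\|L-L'\|\le\Delta:=2\eta\sqrt{d_0}$. The columns $\zeta_w-\zeta_*$ have Gram matrix at least $I$ and are orthogonal to every site. With \eqref{eq:spec} and $4T\le d_0$, this shows that the least singular value of $L$ is at least $d_0^{-1/2}$. That of $L'$ is then at least $d_0^{-1/2}/2$. The orthogonal projections $P,P'$ onto their ranges satisfy
\[
\|P-P'\|\le\|(I-P')P\|+\|(I-P)P'\|\le\Delta\sqrt{d_0}+2\Delta\sqrt{d_0}=6\eta d_0 .
\]
The two conditional variances are $1-\langle Z_v,P'Z_v\rangle$ and $1-\langle Z_v,PZ_v\rangle$.
\end{proof}

A block splits the times outside it into two \emph{sides}, before and after. The second lemma says that across a block, each line carries information about every other line.

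\begin{lemma}
\label{lem:mix}
Fix a circuit $i$ and a block. Let $v=(i,b,t)$ and $u=(i,a,s)$ lie on opposite sides of the block, with $a\ne b$. Let $K$ be a set of sites that misses line $(i,a)$, and whose sites on line $(i,b)$ all lie on the same side as $u$. Then
\[
\var(Z_v\mid Z_K)-\var(Z_v\mid Z_K,Z_u)\ge\theta^2/16 .
\]
\end{lemma}

\begin{proof}
Let $J_t=\Gamma_1+\dots+\Gamma_t$. For any times $t_1,t_2$, the matrix $Q_{t_1}Q_{t_2}^\top$ is a product of at most $T$ orthogonal factors $\exp(\pm\theta\Gamma)$ with $\|\Gamma\|\le1$. Its first two derivatives in $\theta$ have norm at most $T$ and $T^2$, so
\begin{equation}
\label{eq:taylor}
\|Q_{t_1}Q_{t_2}^\top-I\|\le T\theta,\qquad
\|Q_{t_1}Q_{t_2}^\top-I-\theta(J_{t_1}-J_{t_2})\|\le T^2\theta^2 .
\end{equation}
Up to a sign that does not depend on $t$, the entry $J_t(b,a)$ is the number $g(t)$ of rotations of the pair $\{a,b\}$ up to time $t$. The function $g$ is nondecreasing and increases by one across the block.

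We treat the case in which $u$ is before the block and $v$ is after it. The other case follows by reversing time in \eqref{eq:cov} and \eqref{eq:taylor}. If $K$ meets line $(i,b)$, let $v'=(i,b,t')$ be its latest site on that line and put $E=Z_v-\rho^{t-t'}Z_{v'}$. Otherwise put $E=Z_v$. At $\theta=0$ the lines are independent Markov chains, so both $E$ and $Z_u$ would be uncorrelated with $Z_K$. Thus \eqref{eq:cov} and \eqref{eq:taylor} give
\begin{equation}
\label{eq:small}
|\cov(E,Z_w)|\le2T\theta,\qquad|\cov(Z_u,Z_w)|\le T\theta\qquad(w\in K).
\end{equation}
They also show that $\cov(E,Z_u)$ is within $2T^2\theta^2$ of $\pm\theta D$, where
\[
D=\rho^{t-s}\bigl(g(t)-g(s)\bigr)-\rho^{t-t'+|t'-s|}\bigl(g(t')-g(s)\bigr),
\]
and the second term is omitted if there is no $v'$.

We claim that $D\ge1/2$. If there is no $v'$, or if $t'\le s$, then $D\ge\rho^{t-s}(g(t)-g(s))$. If $t'>s$, then $D=\rho^{t-s}(g(t)-g(t'))$. Both $s$ and $t'$ are before the block and $t$ is after it, so $D\ge\rho^T\ge1/2$ in every case.

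Now
\[
\cov(Z_v,Z_u\mid Z_K)=\cov(E,Z_u)-\cov(E,Z_K)\cov(Z_K)^{-1}\cov(Z_K,Z_u).
\]
By \eqref{eq:spec} and \eqref{eq:small}, the last term is at most $8T^3d_0\theta^2$ in absolute value. Since $T\le d_0/4$ and $\theta\le d_0^{-4}$,
\[
|\cov(Z_v,Z_u\mid Z_K)|\ge\theta/2-10\,T^3d_0\theta^2\ge\theta/4 .
\]
The drop in variance is the square of this quantity divided by $\var(Z_u\mid Z_K)\le1$.
\end{proof}

\begin{proof}[Proof of part (b)]
Take an ordering that does not expose an assignment. We find an unused block, locate a node $y$, and show that it is dense.

\emph{(i) An unused block.} Let $S$ be the first prefix at which both literals of some variable $z_i$ are active. One step earlier the active literals contain no complementary pair, so they miss some clause $C$. Hence $S$ reveals at most $3(N/3-1)+1<N$ keys of literals in $C$. There is thus an $s\in[N]$ such that $\kappa(\lambda,s)$ is unrevealed for every $\lambda$ in $C$. By the definition of the groups, $S$ reveals no site whose time lies in block $(C,s)$.

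\emph{(ii) The node $y$.} In circuit $i$, call the part of a line on one side of this block a \emph{half-line}. Since $z_i$ and $\bar z_i$ are active, $S$ reveals a site on at least $N/3$ half-lines on each side. Let $y\in S$ be the last node of the shortest prefix with this property. Then $y$ reveals exactly one new site $v=(i,b,t)$. Moreover, $K(S_y)$ misses the half-line of $v$ and meets at least $N/3$ half-lines on the opposite side. By step~(i), all sites of $K(S_y)$ on line $(i,b)$ lie on that opposite side.

\emph{(iii) Density.} Let $U\subseteq S_y$ with $|U|\le k$. If $v$ is interior, the partner of $y$ precedes $y$, and we let $U'$ be $U$ together with this partner. If $v$ is a key, let $U'=U$. Then $K(U')\subseteq K(S_y)$ and $|K(U')|\le N/3-2$. So some line $(i,a)$ with $a\ne b$ misses $K(U')$ and contains a site $u\in K(S_y)$ on the side opposite to $v$. Lemma~\ref{lem:mix} gives
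\[
\var(Z_v\mid Z_{K(U')})-\var(Z_v\mid Z_{K(S_y)})\ge\theta^2/16,
\]
and two applications of Lemma~\ref{lem:lock} give
\[
\var(Z_v\mid X_{U'})-\var(Z_v\mid X_{S_y})\ge\theta^2/16-12\eta d_0 .
\]
If $v$ is interior, then $X_y$ equals its partner plus or minus $\eta^2Z_v$. Replacing $Z_v$ by $X_y$ then multiplies both variances by $\eta^4$ and leaves their ratio unchanged. If $v$ is a key, then $\|X_y-Z_v\|\le2\eta$. The replacement then changes each variance by at most $5\eta$, and both stay below $2$. In both cases, using $U\subseteq U'$ and the fact that $d_0$ is large,
\[
\varrho^2:=1-\frac{\var(X_y\mid X_{S_y})}{\var(X_y\mid X_U)}
\ge\frac12\Bigl(\frac{d_0^{-8}}{64}-12d_0^{-9}-10d_0^{-10}\Bigr)\ge d_0^{-9}.
\]

The standardized versions of $X_y-\ex[X_y\mid X_U]$ and $\ex[X_y\mid X_{S_y}]-\ex[X_y\mid X_U]$ are jointly normal with correlation $\varrho$. The ratio $p(X_y\mid X_U)/p(X_y\mid X_{S_y})$ equals the product of their marginal densities divided by their joint density. The formula for the Hellinger affinity of two centred normal laws gives
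\[
\ex\sqrt{\frac{p(X_y\mid X_U)}{p(X_y\mid X_{S_y})}}
=\frac{(1-\varrho^2)^{1/4}}{(1-\varrho^2/4)^{1/2}}
=\exp\Bigl(-\sum_{m\ge1}\frac{\varrho^{2m}}m\Bigl(\frac14-\frac1{2\cdot4^m}\Bigr)\Bigr)
\le e^{-\varrho^2/8}.
\]
As $U$ was arbitrary, $y$ is $(k,\,d_0^{-9}/8)$-dense.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:binary} and~\ref{thm:gauss} and Corollary~\ref{cor:learn}}

Taking a product of independent copies does not increase the width. Given a DAG on the copies, the decoder computes a topological order, restricts it to each copy, and searches for an exposed assignment.

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
Let $\nu=\nu_0^{\otimes r}$, with $\nu_0$ from Section~\ref{sec:binary} and $r=\lfloor N^\eps\rfloor$. It is uniform on a subspace whose basis is found by linear algebra. Part~(a) follows from Proposition~\ref{prop:binary}(a). Since $d\le N^{3+2\eps}$ and $N$ is large,
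\[
d^{1/3-\eps}\le N^{1-2\eps}\le k/2,\qquad d^{\eps/4}\le N^{11\eps/12}\le r/12 .
\]
Work on the event of Proposition~\ref{prop:binary}(b). If the decoder fails on a DAG $G$ of in-degree at most $d^{1/3-\eps}$, then every copy has a $(k,1/3)$-dense node. Lemma~\ref{lem:product} gives $\TV(\nu,G)\ge1-e^{-r/12}\ge1-\exp(-d^{\eps/4})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Take $\nu_0$ from Section~\ref{sec:gauss}. Parts (a) and (b) follow from Proposition~\ref{prop:gauss}, because $d_0^{1/3-\eps}\le N^{1-2\eps}\le k$. For part~(c), we have $d=d_0^{11}\le N^{110/3}$, so $d^{1/40}\le N^{11/12}\le k/2$. If the decoder fails on $G$, then Lemma~\ref{lem:product} with $r=d_0^{10}$ and $\delta=d_0^{-9}/8$ gives $\TV(\nu,G)\ge1-e^{-d_0/32}\ge1-\exp(-d^{1/40})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:learn}]
Given $\varphi$, construct the corresponding distribution and run the supposed algorithm for its allotted time. Binary samples are random combinations of the basis vectors. CI queries, and hence the collections $\mathfrak D_j(t)$, are computed by Gaussian elimination over $\Ft$ or $\mathbb Q$. Apply the decoder to the output, and accept only if it returns a satisfying assignment. An unsatisfiable formula is never accepted. A satisfiable one is accepted with probability at least $0.99\cdot2/3>1/2$. Thus 3-SAT belongs to $\mathrm{RP}$.
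\end{proof}

\section{Additional proofs}
\label{app:mag}

\begin{proof}[Proof of Proposition~\ref{prop:mag}]
Fix an ordering and a district $D$, and let $j$ be the last node of $D\cup\pa(D)$. Every other node $i$ of this set is joined to $j$ by a path whose interior nodes are colliders in $D$. This path is open given $S_j\setminus\{i\}$. By faithfulness and weak union, $i$ belongs to every $U\subseteq S_j$ with $X_j\indep X_{S_j\setminus U}\mid X_U$. This proves the lower bound.

For the upper bound we use the ordered local Markov property \citep{richardson2003}. It states that if $A$ is closed under taking ancestors, $j\in A$ has no child in $A$, and $D_A$ is the district of $j$ in the subgraph on $A$, then $(D_A\cup\pa(D_A))\setminus\{j\}$ separates $j$ from the rest of $A$. Apply this to the prefixes of a topological order.

Now let $\wid(\nu)\le k$, and let $i,j$ be nonadjacent, with $j$ not an ancestor of $i$. Take $A$ to be the set of ancestors of $\{i,j\}$, including both nodes. The separating set above has at most $k$ elements. It does not contain $i$, since a collider path from $i$ to $j$ within $A$ would be an inducing path, contrary to maximality. Testing all conditioning sets of size at most $k$ therefore finds the skeleton and a separating set for every nonadjacent pair. From these data, the orientation procedure of \citet{zhang2008} constructs in polynomial time a Markov equivalent MAG with directed and bidirected edges. By the first part, any topological order of that MAG is optimal.
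\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Abbeel et~al.(2006)]{abbeel2006}
P.~Abbeel, D.~Koller and A.~Y. Ng. Learning factor graphs in polynomial time and sample complexity. \emph{Journal of Machine Learning Research}, 7, 2006.

\bibitem[Amini et~al.(2022)]{amini2022}
A.~A. Amini, B.~Aragam and Q.~Zhou. Learning general conditional independence structures via the neighbourhood lattice. arXiv:2206.05829, 2022.

\bibitem[Aragam et~al.(2019)]{aragam2019}
B.~Aragam, A.~A. Amini and Q.~Zhou. Globally optimal score-based learning of directed acyclic graphs in high-dimensions. In \emph{NeurIPS}, 2019.

\bibitem[Arnborg et~al.(1987)]{arnborg1987}
S.~Arnborg, D.~G. Corneil and A.~Proskurowski. Complexity of finding embeddings in a $k$-tree. \emph{SIAM Journal on Algebraic and Discrete Methods}, 8, 1987.

\bibitem[Bhattacharyya et~al.(2025)]{bhattacharyya2025}
A.~Bhattacharyya, D.~Choo, S.~Gayen and D.~Myrisiotis. Learnability of parameter-bounded Bayes nets. In \emph{AAAI}, 2025.

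\bibitem[Brustle et~al.(2020)]{brustle2020}
J.~Brustle, Y.~Cai and C.~Daskalakis. Multi-item mechanisms without item-independence: learnability via robustness. In \emph{ACM Conference on Economics and Computation}, 2020.

\bibitem[Chickering(1996)]{chickering1996}
D.~M. Chickering. Learning Bayesian networks is NP-complete. In \emph{Learning from Data: Artificial Intelligence and Statistics V}. Springer, 1996.

\bibitem[Chickering et~al.(2004)]{chickering2004}
D.~M. Chickering, D.~Heckerman and C.~Meek. Large-sample learning of Bayesian networks is NP-hard. \emph{Journal of Machine Learning Research}, 5, 2004.

\bibitem[Chickering and Meek(2002)]{chickering2002}
D.~M. Chickering and C.~Meek. Finding optimal Bayesian networks. In \emph{UAI}, 2002.

\bibitem[Chickering and Meek(2015)]{chickering2015}
D.~M. Chickering and C.~Meek. Selective greedy equivalence search: finding optimal Bayesian networks using a polynomial number of score evaluations. In \emph{UAI}, 2015.

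\bibitem[Chow and Liu(1968)]{chow1968}
C.~K. Chow and C.~N. Liu. Approximating discrete probability distributions with dependence trees. \emph{IEEE Transactions on Information Theory}, 14, 1968.

\bibitem[Dasgupta(1999)]{dasgupta1999}
S.~Dasgupta. Learning polytrees. In \emph{UAI}, 1999.

\bibitem[Franquesa~Mon\'es et~al.(2026)]{franquesa2026}
M.~Franquesa~Mon\'es, J.~Zhang and C.~Uhler. On the number of conditional independence tests in constraint-based causal discovery. arXiv:2603.21844, 2026.

\bibitem[Ghoshal and Honorio(2018)]{ghoshal2018}
A.~Ghoshal and J.~Honorio. Learning linear structural equation models in polynomial time and sample complexity. In \emph{AISTATS}, 2018.

\bibitem[Goaoc et~al.(2019)]{goaoc2019}
X.~Goaoc, P.~Pat\'ak, Z.~Pat\'akov\'a, M.~Tancer and U.~Wagner. Shellability is NP-complete. \emph{Journal of the ACM}, 66, 2019.

\bibitem[Hirahara(2022)]{hirahara2022}
S.~Hirahara. NP-hardness of learning programs and partial MCSP. In \emph{FOCS}, 2022.

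\bibitem[Narasimhan and Bilmes(2004)]{narasimhan2004}
M.~Narasimhan and J.~Bilmes. PAC-learning bounded tree-width graphical models. In \emph{UAI}, 2004.

\bibitem[Raskutti and Uhler(2018)]{raskutti2018}
G.~Raskutti and C.~Uhler. Learning directed acyclic graph models based on sparsest permutations. \emph{Stat}, 7, 2018.

\bibitem[Richardson(2003)]{richardson2003}
T.~Richardson. Markov properties for acyclic directed mixed graphs. \emph{Scandinavian Journal of Statistics}, 30, 2003.

\bibitem[Richardson and Spirtes(2002)]{richardson2002}
T.~Richardson and P.~Spirtes. Ancestral graph Markov models. \emph{Annals of Statistics}, 30, 2002.

\bibitem[Shamir(1979)]{shamir1979}
A.~Shamir. How to share a secret. \emph{Communications of the ACM}, 22, 1979.

\bibitem[Spirtes et~al.(2000)]{spirtes2000}
P.~Spirtes, C.~Glymour and R.~Scheines. \emph{Causation, Prediction, and Search}. MIT Press, second edition, 2000.

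\bibitem[Srebro(2003)]{srebro2003}
N.~Srebro. Maximum likelihood bounded tree-width Markov networks. \emph{Artificial Intelligence}, 143, 2003.

\bibitem[Uhler et~al.(2013)]{uhler2013}
C.~Uhler, G.~Raskutti, P.~B\"uhlmann and B.~Yu. Geometry of the faithfulness assumption in causal inference. \emph{Annals of Statistics}, 41, 2013.

\bibitem[van~de Geer and B\"uhlmann(2013)]{vandegeer2013}
S.~van~de Geer and P.~B\"uhlmann. $\ell_0$-penalized maximum likelihood for sparse directed acyclic graphs. \emph{Annals of Statistics}, 41, 2013.

\bibitem[Zhang(2008)]{zhang2008}
J.~Zhang. On the completeness of orientation rules for causal discovery in the presence of latent confounders and selection bias. \emph{Artificial Intelligence}, 172, 2008.

\end{thebibliography}
\end{document}
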